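\documentclass[10pt,reqno]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bS{\mathbb{S}}
\newcommand\bY{\mathbb{Y}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\fR{\mathbf{R}}
\newcommand\fC{\mathbf{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cK{\mathcal{K}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cR{\mathcal{R}}
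\newcommand\cT{\mathcal{T}}
\newcommand\cW{\mathcal{W}}
\newcommand\rF{\mathscr{F}}
\newcommand\ii{\mathrm{i}}

\begin{document}

\title[Maximal regularity of moments with gradient noise]
{Maximal regularity of moments for second-order SPDEs with gradient noise: the exact range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H15, 35R60, 42B25}
\keywords{Maximal regularity of moments, gradient noise, stochastic parabolic systems, VMO coefficients, Muckenhoupt weights}

\begin{abstract}
We study the problem
$$
du=\left(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f\right)dt+\left(\sigma^{ik}u_{x^i}+\nu^ku+g^k\right)dw^k_t,\quad u(0,\cdot)=0,
$$
in the space $\bL=L_q\big((0,T);L_p(\fR^d;L_r(\Omega))\big)$, in which the moment is taken first. We prove unique solvability and the estimate
$$
\|u\|_{\bL}+\|u_{xx}\|_{\bL}\le N\left(\|f\|_{\bL}+\|g\|_{\bL}+\|g_x\|_{\bL}\right)
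$$
if $q,p\in(2,\infty)$ and $r\in[2,\infty)$, or if $q\in[2,\infty)$ and $p=r=2$. For every other triple in $(0,\infty]^3$ the estimate fails for the stochastic heat equation. The coefficients are random and merely measurable in $t$, the coefficient $a$ is VMO in $x$, and $\sigma$ need not be small. Muckenhoupt weights and systems are allowed. For equations in divergence form, $\sigma$ may be VMO as well. This extends a theorem of I.~Kim, who treated $2\le r\le p=q$ for a single equation with $\sigma=0$ and with $a$ independent of $x$.
\end{abstract}

\maketitle

\section{Introduction}

Stochastic partial differential equations (SPDEs) of the form
\begin{equation}\label{main eqn}
du=\left(a^{ij}u_{x^ix^j}+b^iu_{x^i}+cu+f\right)dt+\left(\sigma^{ik}u_{x^i}+\nu^ku+g^k\right)dw^k_t
\end{equation}
include the Zakai equation of nonlinear filtering. There the gradient noise $\sigma^{ik}u_{x^i}dw^k_t$ appears as soon as the noises of the signal and of the observation are correlated. The $L_p$-theory of \eqref{main eqn} is due to Krylov \cite{Kr99}. It has been extended to mixed norms and weights (\cite{Kr00,NVW12,PV,LV,AV}), to discontinuous coefficients (\cite{Kr09,PV}), and to some systems (\cite{MR,KL,PV,AV}).

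I.~Kim \cite{Kim} proposed to measure solutions by the $L_p((0,T)\times\fR^d)$-norm of the moment $(\bE|u(t,x)|^r)^{1/r}$. He proved maximal regularity in this norm for
$$
du=\left(a^{ij}(\omega,t)u_{x^ix^j}+f\right)dt+g^kdw^k_t,\qquad 2\le r\le p<\infty .
$$
His proof interpolates between the case $p=r$ and a BMO estimate, which gives only $p\ge r$.

We determine all exponents for which such an estimate holds, allowing a separate exponent $q$ in time. For $q=p$ the answer is
$$
2<p<\infty\ \text{ and }\ 2\le r<\infty,\qquad\text{or}\qquad p=r=2 .
$$
In the whole range we prove the estimate for the full equation \eqref{main eqn}, with weights, with $a$ of vanishing mean oscillation (VMO) in $x$, and for systems (Theorems \ref{main thm} and \ref{sharp thm}). Theorem \ref{div thm} is the counterpart in divergence form.

Here is how this relates to other work. For the heat equation without gradient noise, the positive result is within reach of the methods of van Neerven, Veraar and Weis \cite{NVW12,NVW15} and of Lorist and Veraar \cite{LV} (see also \cite{Lo}), and we claim no novelty for that case. Lorist, van Neerven, Veraar and Weis \cite{LNVW} recently classified the exponents in $[2,\infty)$ for which a diagonal operator on $\ell^p(\ell^r)$ has stochastic maximal $L^q$-regularity. Their range is the same as ours, and our proof of necessity reduces the heat equation to such a diagonal model. With gradient noise, $L_r(\Omega)$-valued norms were used in the Schauder theory of Du and Liu \cite{DL} and of Du, Liu and Zhang \cite{DLZ}. We know of no corresponding theory in the spaces of \cite{Kim} when $r\ne p$.

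Two consequences appear to be new even in the classical case $q=p=r>2$. First, the $L_p$-results for systems cited above need the matrices $\sigma^{ik}$ to be diagonal or nearly diagonal. We need only a parabolicity condition which follows from the one introduced in \cite{DLZ}. Second, in divergence form $\sigma$ may be VMO, whereas it has small uniform local oscillation in \cite{Kr09} and is H\"older continuous in \cite{AV}.

The usual way to remove gradient noise is the random shift $x\mapsto x-\int_0^t\sigma^k dw^k_s$. It does not preserve our norms when $p\ne r$, and it is unavailable for general systems. Instead we fix a point $(t,x)$, localize each Littlewood--Paley piece of $u$ around this point at its own parabolic scale, and apply It\^o's formula to the $r/2$-th power of the \emph{sum} of the localized energies. The It\^o computation follows the global energy estimate of \cite{DLZ}. Used in this way, it yields a pointwise moment bound for the square function of $u_x$ (Theorem \ref{point thm}). Each piece may have its own coefficients, so we can freeze $a$ and $\sigma$ at a different scale for each frequency, and the errors are commutators. The pointwise bound is integrated by duality with a lattice maximal function, an idea from \cite{NVW12,NVW15}, together with Rubio de Francia's iteration.

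Section 2 contains the function spaces and the main theorems. Section 3 collects kernel and weight estimates. We prove the pointwise moment estimate in Section 4, the commutator estimate in Section 5, and the main theorems in Section 6.

The following notation is used throughout.
\begin{itemize}
\item Repeated coordinate indices and the noise index $k$ are summed. The frequency index $n$ is summed only when this is written.
\item $D_iu=u_{x^i}$. The gradient is $u_x=Du$ and the Hessian is $u_{xx}=D^2u$. We put $\ii=\sqrt{-1}$.
\item $|\cdot|$ is the $l_2$-norm of any finite or countable array, and $\langle\cdot,\cdot\rangle$ is the Hermitian product of vectors. $L_s(W)$ is the $L_s$-space for the measure $W\,dx$.
\item $B_R(x)$ is a ball, and $h_B$ is the mean of $h$ over a ball $B$. We put $\cM h(x)=\sup_{B\ni x}(|h|)_B$, $h^\sharp(x)=\sup_{B\ni x}(|h-h_B|)_B$, and $\|h\|_{BMO}=\sup h^\sharp$.
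\item $A_s$ is the Muckenhoupt class. In particular, $[W]_{A_1}$ is the least constant such that $\cM W\le[W]_{A_1}W$ a.e.
\item $\theta(x)=(1+|x|^2)^{-(d+1)/2}$ and $\psi=\theta^2$.
\item $N$ denotes constants which may change from line to line.
\end{itemize}

\section{Setting and main results}

We work on a complete probability space $(\Omega,\rF,P)$ with a filtration $\{\rF_t\}$ of complete $\sigma$-fields, its predictable $\sigma$-field $\cP$, and independent $\{\rF_t\}$-Wiener processes $w^1,w^2,\ldots$. Fix integers $d,m\ge1$ and $T\in(0,\infty)$. The unknown $u$ is $\fR^m$-valued, and $a^{ij},b^i,c,\sigma^{ik},\nu^k$ are real $m\times m$ matrices. We consider \eqref{main eqn} and
\begin{equation}\label{div eqn}
du=\left(D_i(a^{ij}u_{x^j}+f^i)+b^iu_{x^i}+cu+f^0\right)dt+\left(\sigma^{ik}u_{x^i}+\nu^ku+g^k\right)dw^k_t
\end{equation}
on $(0,T)\times\fR^d$, always with $u(0,\cdot)=0$.

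\begin{definition}
A triple $(q,p,r)$ is \emph{admissible} if
$$
q,p\in(2,\infty),\ r\in[2,\infty),\qquad\text{or}\qquad q\in[2,\infty),\ p=r=2 .
$$
Equivalently, $q,p,r\in[2,\infty)$, $q=2$ implies $p=2$, and $p=2$ implies $r=2$.
\end{definition}

Except in Theorem \ref{sharp thm}(i), we fix an admissible triple and weights $\rho_1\in A_{q/2}(\fR)$ and $\rho_2\in A_{p/2}(\fR^d)$. Put
$$
\|h\|_X=\left(\int_{\fR^d}\left(\bE|h(x)|^r\right)^{p/r}\rho_2(x)\,dx\right)^{1/p},\qquad
\|h\|_{\bL(T)}=\left(\int_0^T\|h(t)\|_X^q\,\rho_1(t)\,dt\right)^{1/q}.
$$
Let $\bL(T)$ be the Banach space of $\cP\times\cB(\fR^d)$-measurable functions for which this norm is finite. The values lie in a Euclidean space or, as for $g=(g^1,g^2,\ldots)$, in $l_2$. For $\gamma=0,1,2$, the Banach space $\bH^\gamma(T)$ is defined by the norm $\|h\|_{\bH^\gamma(T)}=\sum_{l\le\gamma}\|D^lh\|_{\bL(T)}$.

For $F\ge0$, the weak type inequality for $\cM$ gives
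$$
\int_{\fR^d}F\theta\,dx\le N\inf_{B_1(0)}\cM F\le N\|F\|_{L_{p/2}(\rho_2)} .
$$
The same argument applies in time. Hence
\begin{equation}\label{embed}
\bE\int_0^T\!\!\int_{\fR^d}|h|^2\theta\,dxdt\le N\int_0^T\|h(t)\|_X^2\,dt\le N\|h\|_{\bL(T)}^2 .
\end{equation}

\begin{definition}
A function $u\in\bH^2(T)$ is a solution to \eqref{main eqn}, or $u\in\bH^1(T)$ is a solution to \eqref{div eqn}, if for each $\phi\in C_c^\infty(\fR^d)$
$$
(u(t),\phi)=\int_0^t(F(s),\phi)\,ds+\int_0^t(G^k(s),\phi)\,dw^k_s\qquad\text{for a.e. }(\omega,t).
$$
Here $F$ and $G^k$ are the distributions which multiply $dt$ and $dw^k_t$ in the equation.
\end{definition}

By \eqref{embed}, this identity extends to Schwartz functions $\phi$, and it is preserved when $u$ and the data converge in their spaces.

\begin{assumption}\label{as para}
The coefficients are $\cP\times\cB(\fR^d)$-measurable, and $|a|$, $|b|$, $|c|$, $|\sigma|$, $|\nu|$ are at most $K$. Write $a[\xi]=a^{ij}\xi^i\xi^j$ and $\sigma^k[\xi]=\sigma^{ik}\xi^i$. There is $\kappa>0$ such that
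\begin{equation}\label{para}
\Phi(a,\sigma;\xi,\eta):=2\operatorname{Re}\langle a[\xi]\eta,\eta\rangle-\sum_k|\sigma^k[\xi]\eta|^2-(r-2)\sum_k\left(\operatorname{Im}\langle\sigma^k[\xi]\eta,\eta\rangle\right)^2\ge\kappa
\end{equation}
for all $(\omega,t,x)$ and all unit vectors $\xi\in\fR^d$ and $\eta\in\fC^m$.
\end{assumption}

The last term of $\Phi$ vanishes if $r=2$ or if the matrices $\sigma^{ik}$ are symmetric. In particular, for a single equation \eqref{para} is just the classical condition
$$
(2a^{ij}-\sigma^{ik}\sigma^{jk})\xi^i\xi^j\ge\kappa|\xi|^2 .
$$
Note that $\Phi$ is concave in $(a,\sigma)$.

\begin{assumption}[$\delta$]\label{as vmo}
There is $R_0\in(0,\infty)$ such that
$$
\big(|a-a_B|\big)_B+\big(|\sigma-\sigma_B|\big)_B\le\delta
$$
for all $(\omega,t)$ and all balls $B\subset\fR^d$ of radius at most $R_0$.
\end{assumption}

We call $d,m,\kappa,K,q,p,r,\rho_1,\rho_2$ the \emph{basic parameters}.

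\begin{theorem}\label{main thm}
Let $(q,p,r)$ be admissible. There is $\delta>0$, depending only on the basic parameters, with the following property. Suppose that Assumptions \ref{as para} and \ref{as vmo}\,$(\delta)$ hold and that $\sigma,\nu$ are Lipschitz in $x$ with $|\sigma_x|,|\nu_x|\le K$. Then for all $f\in\bL(T)$ and $g\in\bH^1(T)$, equation \eqref{main eqn} has a unique solution $u\in\bH^2(T)$, and
\begin{equation}\label{main est}
\|u\|_{\bH^2(T)}\le N_1\left(\|f\|_{\bL(T)}+\|g\|_{\bH^1(T)}\right).
\end{equation}
If $a,\sigma$ do not depend on $x$ and $b,c,\nu$ vanish, then also
\begin{equation}\label{main est 2}
\|u_{xx}\|_{\bL(T)}\le N_2\left(\|f\|_{\bL(T)}+\|g_x\|_{\bL(T)}\right).
\end{equation}
Here $N_2$ depends only on the basic parameters, and $N_1$ depends also on $R_0$ and $T$.
\end{theorem}

The range of exponents cannot be enlarged, and the factor $r-2$ in \eqref{para} cannot be lowered. We call $g$ \emph{elementary} if only finitely many $g^k$ are nonzero and each is a finite sum of terms $1_A(\omega)1_{(s,s']}(t)\phi(x)$ with $A\in\rF_s$ and $\phi\in C_c^\infty(\fR^d)$.

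\begin{theorem}\label{sharp thm}
Let $\rho_1=\rho_2=1$.
\begin{enumerate}[(i)]
\item Let $m=1$ and $q,p,r\in(0,\infty]$, with the usual meaning of the (quasi-)norms. Suppose that there is $N$ such that, for all elementary $g$, the solution $u(t)=\int_0^te^{(t-s)\Delta}g^k(s)\,dw^k_s$ of the stochastic heat equation satisfies
$$
\|u_{xx}\|_{\bL(T)}\le N\|g\|_{\bH^1(T)} .
$$
Then $(q,p,r)$ is admissible.
\item Let $(q,p,r)$ be admissible with $r>2$, let $d=1$, and identify $\fR^2$ with $\fC$. For the system
\begin{equation}\label{KL eqn}
du=(u_{xx}+f)\,dt+\ii\mu u_x\,dw^1_t\qquad(\mu\in\fR)
\end{equation}
we have $\min\Phi=2-\mu^2-(r-2)\mu^2$. If $2/(r-1)<\mu^2<2$, then there is $f\in\bL(T)$ for which \eqref{KL eqn} has no solution in $\bH^2(T)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{div thm}
Let $(q,p,r)$ be admissible. There is $\delta>0$, depending only on the basic parameters, such that the following holds under Assumptions \ref{as para} and \ref{as vmo}\,$(\delta)$. For all $f^0,\ldots,f^d,g\in\bL(T)$, equation \eqref{div eqn} has a unique solution $u\in\bH^1(T)$, and
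\begin{equation}\label{div est}
\|u\|_{\bH^1(T)}\le N\Big(\sum_{i=0}^d\|f^i\|_{\bL(T)}+\|g\|_{\bL(T)}\Big),
\end{equation}
where $N$ depends only on the basic parameters, $R_0$ and $T$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The main theorem of \cite{Kim} is the case of Theorem \ref{main thm} in which $m=1$, $\rho_1=\rho_2=1$, $2\le r\le p=q$, $a=a(\omega,t)$, and the other coefficients vanish. There $f$ need not be adapted. The same is true here if $\sigma$ and $\nu$ vanish. Indeed, by linearity it suffices to consider $g=0$. Then no stochastic integral occurs, and our proof works with the filtration $\rF_t\equiv\rF$.
\item The condition of \cite{DLZ} asks for real symmetric matrices $\lambda^{ik}$ such that \eqref{para} holds for real $\eta$ with $|(\sigma^k[\xi]-\lambda^k[\xi])\eta|$ in place of $\operatorname{Im}\langle\sigma^k[\xi]\eta,\eta\rangle$. It implies \eqref{para}: apply it to the real and imaginary parts of $\eta$, and use $\operatorname{Im}\langle\lambda^k[\xi]\eta,\eta\rangle=0$. We do not claim that \eqref{para} is necessary for each individual system.
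\item Assumption \ref{as vmo} is imposed for each $t$, while in \cite{Kr09} the oscillation of $a$ is averaged in $t$ as well. Thus Theorem \ref{div thm} does not contain the result of \cite{Kr09}.
\end{enumerate}
\end{remark}

\section{Kernel and weight estimates}

If $\phi$ is $\theta$, $\psi$ or a Schwartz function, we write $\phi_n(x)=2^{nd}\phi(2^nx)$ for $n\in\bZ$. We have
\begin{equation}\label{theta}
\theta(x+y)\le N\theta(x)/\theta(y),\qquad|\theta_x|\le N\theta,\qquad(1+|x|)^2\psi(x)\le N\theta(x).
\end{equation}
For a Schwartz function $\phi$, uniformly in $n$,
\begin{equation}\label{conv}
|\phi_n*h|\le N\theta_n*|h|\le N\cM h,\qquad|\phi_n*h|^2\le N|\phi_n|*|h|^2\le N\theta_n*|h|^2 .
\end{equation}
By Fubini's theorem, for $F\ge0$ and $W\in A_1$,
\begin{equation}\label{A1}
\int(\psi_n*F)W\,dx\le\int(\theta_n*F)W\,dx\le N[W]_{A_1}\int FW\,dx .
\end{equation}
By \eqref{theta} and \eqref{conv}, convolution with a Schwartz function is bounded on $L_2(\theta)$. Since $\cM$ is bounded on $L_p(\rho_2)$, Minkowski's inequality in $L_r(\Omega)$ and \eqref{conv} also give
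\begin{equation}\label{convL}
\|\phi_n*h\|_{\bL(T)}\le N\|h\|_{\bL(T)},\qquad N\text{ independent of }n\text{ and }T .
\end{equation}

Fix a real radial $\chi\in C_c^\infty(\fR^d)$ with $\chi(\xi)=1$ for $|\xi|\le1$ and $\chi(\xi)=0$ for $|\xi|\ge2$. Let $S_n$ be the Fourier multiplier with symbol $\chi(2^{-n}\xi)$, and let $\Delta_n=S_n-S_{n-1}$. The Fourier transform of $\Delta_nh$ is supported in $\cO_n=\{2^{n-1}\le|\xi|\le2^{n+1}\}$. Take $\hat\varphi\in C_c^\infty(\fR^d\setminus\{0\})$ equal to $1$ on $\cO_0$, and put $\hat\varphi^j=-\ii\xi^j|\xi|^{-2}\hat\varphi$. If $\hat v$ is supported in $\cO_n$, then
\begin{equation}\label{repro}
v=\varphi_n*v,\qquad D_jv=2^n(D_j\varphi)_n*v,\qquad 2^nv=\varphi^j_n*D_jv .
\end{equation}

We use the following classical facts (see \cite{GR,CMP,Ku}). Here $1<s<\infty$, $W\in A_s$, and the constants depend on $W$ only through an upper bound for $[W]_{A_s}$.
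\begin{enumerate}
\item[(F1)] $\cM$ is bounded on $L_s(W)$. Also $A_{s_0}\subset A_s$ for $1\le s_0\le s$, and $W^{1-s'}\in A_{s'}$, where $s'=s/(s-1)$.
\item[(F2)] (Extrapolation) Suppose that a family of pairs $(F,G)$ satisfies $\|F\|_{L_s(W)}\le N\|G\|_{L_s(W)}$ for one $s$ and all $W\in A_s$. Then it does so for all $s\in(1,\infty)$ and all $W\in A_s$.
\item[(F3)] (Littlewood--Paley) For $h\in L_s(W)$ with values in a separable Hilbert space, the $L_s(W)$-norms of $h$ and $(\sum_{n\in\bZ}|\Delta_nh|^2)^{1/2}$ are equivalent.
\item[(F4)] (Fefferman--Stein) $\|h\|_{L_s(W)}\le N\|h^\sharp\|_{L_s(W)}$ for $h\in L_s(W)$.
\end{enumerate}

For jointly measurable functions on $\Omega\times\fR\times\fR^d$, let $\|\cdot\|_{\bY}$ be the mixed norm of $L_{q/2}(\rho_1;L_{p/2}(\rho_2;L_{r/2}(\Omega)))$. Functions given for $t\in(0,T)$ are extended by zero, so that $\|h\|_{\bL(T)}^2=\||h|^2\|_{\bY}$. Let $\cM_t$ and $\cM_x$ be the maximal operators in $t$ and in $x$. The next lemma is where the exact form of admissibility is used.

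\begin{lemma}\label{rdf lem}
There are a constant $N_0=N_0(d,q,p,r,\rho_1,\rho_2)$ and a family $\cW$ of nonnegative, a.e.\ finite, measurable functions on $\Omega\times\fR\times\fR^d$ such that $\cM_tW+\cM_xW\le N_0W$ for all $W\in\cW$, and
$$
\|F\|_{\bY}\le\sup_{W\in\cW}\bE\iint FW\,dxdt\le2\|F\|_{\bY}\qquad\text{for all measurable }F\ge0 .
$$
\end{lemma}

\begin{proof}
Let $q_*,p_*,r_*\in(1,\infty]$ be conjugate to $q/2,p/2,r/2$. Let $\|H\|_{\bY'}$ be the mixed norm of $H/(\rho_1\rho_2)$ in $L_{q_*}(\rho_1;L_{p_*}(\rho_2;L_{r_*}(\Omega)))$. By H\"older's inequality and its converse for mixed norms \cite{BP},
\begin{equation}\label{dual}
\|F\|_{\bY}=\sup\Big\{\bE\iint FH\,dxdt:\ H\ge0,\ \|H\|_{\bY'}\le1\Big\}.
\end{equation}
We claim that $\cR=\cM_t+\cM_x$ is bounded for the norm $\|\cdot\|_{\bY'}$.

Suppose first that $q,p>2$. Then $\bY'=L_{q_*}(\rho_1^*;L_{p_*}(\rho_2^*;L_{r_*}(\Omega)))$, where $\rho_1^*=\rho_1^{1-q_*}\in A_{q_*}$ and $\rho_2^*=\rho_2^{1-p_*}\in A_{p_*}$. In any dimension, $\cM$ acting for each $\omega$ is bounded on $L_s(W;L_{r_*}(\Omega))$ for $s\in(1,\infty)$ and $W\in A_s$. For $r_*<\infty$ this follows from Fubini's theorem when $s=r_*$, and then from (F2). For $r_*=\infty$ it follows from $\cM H\le\cM(\|H\|_{L_\infty(\Omega)})$. Taking $s=p_*$ in the variable $x$ proves the claim for $\cM_x$. Next take $s=p_*$ in the variable $t$ and integrate the $p_*$-th powers against $\rho_2^*\,dx$. This shows that $\cM_t$ is bounded on $L_{p_*}(W;L_{p_*}(\rho_2^*;L_{r_*}(\Omega)))$ for all $W\in A_{p_*}(\fR)$. One more application of (F2) proves the claim for $\cM_t$.

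Suppose now that $p=r=2$. Put $\bar H(t)=\operatorname{ess\,sup}_{\omega,x}|H|/\rho_2$. Then
$$
\|H\|_{\bY'}=\|\bar H/\rho_1\|_{L_{q_*}(\rho_1)},\qquad\cR H\le\left(\cM\bar H+[\rho_2]_{A_1}\bar H\right)\rho_2\quad\text{a.e.}
$$
The claim follows from (F1) if $q>2$, and from $\rho_1\in A_1$ if $q=2$.

Let $N_0$ be twice the norm of $\cR$. For each $H$ as in \eqref{dual}, put $W=\sum_{l\ge0}N_0^{-l}\cR^lH$. Then $H\le W$, $\|W\|_{\bY'}\le2$ and $\cR W\le N_0W$. These functions form the required family.
\end{proof}

If $W\in\cW$, then for a.e.\ $(\omega,t)$ the function $W(\omega,t,\cdot)$ is either zero or an $A_1$ weight with constant at most $N_0$. This gives a \emph{transfer principle}. Let $F,G\ge0$, and suppose that for a.e.\ $(\omega,t)$ we have $\int FW\,dx\le\int GW\,dx$ for all weights $W$ on $\fR^d$ with $[W]_{A_1}\le N_0$. Then $\|F\|_{\bY}\le2\|G\|_{\bY}$.

For $\varepsilon\in(0,1]$ define
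$$
\cE_nF(t)=\int_{-\infty}^t4^ne^{-\varepsilon4^n(t-s)}F(s)\,ds .
$$

\begin{corollary}
For $h\in\bL(T)$, $J\in\bZ$ and measurable $\Gamma_n\ge0$,
\begin{gather}
\Big\|\sum_n|\Delta_nh|^2\Big\|_{\bY}+\Big\|\sum_n\psi_n*|\Delta_nh|^2\Big\|_{\bY}\le N\|h\|_{\bL(T)}^2,\label{LP up}\\
\|h-S_Jh\|_{\bL(T)}^2\le N\Big\|\sum_{n>J}|\Delta_nh|^2\Big\|_{\bY},\label{LP low}\\
\Big\|\sum_n\cE_n\Gamma_n\Big\|_{\bY}\le N\varepsilon^{-1}\Big\|\sum_n\Gamma_n\Big\|_{\bY},\label{time}
\end{gather}
where $N$ depends only on the basic parameters. Moreover $S_Jh\to h$ in $\bL(T)$ as $J\to\infty$, and for $h\in\bH^1(T)$,
\begin{equation}\label{high}
\|h-S_Jh\|_{\bL(T)}\le N2^{-J}\|h_x\|_{\bL(T)} .
\end{equation}
\end{corollary}

\begin{proof}
Inequality \eqref{LP up} follows from (F3) with $s=2$, \eqref{A1}, and the transfer principle. So does \eqref{LP low}, by \eqref{conv} and the identity
$$
\Delta_l(h-S_Jh)=\sum_{n>J,\ |n-l|\le1}\Delta_l\Delta_nh .
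$$
For $W\in\cW$ we have
$$
\int_s^\infty4^ne^{-\varepsilon4^n(t-s)}W(t)\,dt\le N\varepsilon^{-1}\cM_tW(s)\le N\varepsilon^{-1}W(s).
$$
Hence Fubini's theorem and Lemma \ref{rdf lem} give \eqref{time}. The convergence $S_Jh\to h$ follows from \eqref{LP up}, \eqref{LP low} and dominated convergence. Finally $\|\Delta_nh\|_{\bL(T)}\le N2^{-n}\|h_x\|_{\bL(T)}$ by \eqref{repro} and \eqref{convL}. Summing over $n>J$ gives \eqref{high}.
\end{proof}

\section{A pointwise moment estimate for equations with frozen coefficients}

In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L_2(\fR^d)$. Let $I\subset\bZ$ be finite. For each $n\in I$, let $a_n(\omega,t)$ and $\sigma_n(\omega,t)$ be independent of $x$ and satisfy Assumption \ref{as para}. Let
$$
F_n=(F_n^0,\ldots,F_n^d),\ G_n=(G_n^1,G_n^2,\ldots)\in L_2\big(\Omega\times(0,T),\cP;L_2(\theta)\big).
$$
Let $v_n$ be a continuous adapted $L_2(\theta)$-valued process such that $\hat v_n(t)$ is supported in $\cO_n$, $v_n(0)=0$, and
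\begin{equation}\label{block}
dv_n=\left(D_i(a_n^{ij}D_jv_n+F_n^i)+2^nF_n^0\right)dt+\left(\sigma_n^{ik}D_iv_n+G_n^k\right)dw^k_t .
\end{equation}

\begin{theorem}\label{point thm}
There are $\varepsilon\in(0,1]$ and $N$, depending only on $d,m,\kappa,K,r$, such that for all $t_0\in(0,T)$ and $x_0\in\fR^d$,
$$
\bE\Big(\sum_{n\in I}|Dv_n(t_0,x_0)|^2\Big)^{r/2}\le N\,\bE\Big(\sum_{n\in I}\cE_n\big[\psi_n*(|F_n|^2+|G_n|^2)\big](t_0,x_0)\Big)^{r/2}.
$$
\end{theorem}

\begin{proof}
We may assume $x_0=0$. In Steps 1 and 2 the constants do not depend on $\varepsilon$.

\smallskip
{\bf Step 1} (Localization). Put
$$
z_n(t,y)=2^{n(d+2)/2}e^{-\varepsilon4^n(t_0-t)/2}\,\theta(\varepsilon2^ny),\qquad V_n=z_nv_n .
$$
Then $|Dz_n|\le N\varepsilon2^nz_n$ and $\partial_tz_n=\frac\varepsilon24^nz_n$. By \eqref{repro}, $V_n$ is a continuous $W^1_2(\fR^d)$-valued process. Since $\varepsilon\le1$, \eqref{theta} gives $z_n^2(t,y)\le Nz_n^2(t,y')/\psi(2^n(y-y'))$. Therefore, by the last identity in \eqref{repro} and by \eqref{conv},
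$$
4^n\|V_n\|^2\le N\|z_nDv_n\|^2\sum_j\int\frac{|\varphi^j|}{\psi}\,dy\le N\|z_nDv_n\|^2 .
$$
Also $\|z_nDv_n\|\le\|DV_n\|+N\varepsilon2^n\|V_n\|$. So for all small $\varepsilon$,
\begin{equation}\label{bern}
2^n\|V_n\|+\|z_nDv_n\|\le N\|DV_n\| .
\end{equation}
By the product rule, $V_n$ satisfies \eqref{block} with $F_n,G_n$ replaced by
\begin{align*}
\tilde F_n^i&=z_nF_n^i-(D_jz_n)a_n^{ij}v_n\qquad(1\le i\le d),\\
\tilde F_n^0&=z_nF_n^0-2^{-n}(D_iz_n)(a_n^{ij}D_jv_n+F_n^i)+\tfrac\varepsilon22^nV_n,\\
\tilde G_n^k&=z_nG_n^k-(D_iz_n)\sigma_n^{ik}v_n .
\end{align*}
With sums over $n\in I$, define the nonnegative processes
\begin{gather*}
Y=\sum_n\|V_n\|^2,\qquad Z=\sum_n\|DV_n\|^2,\\
H=\sum_n\left(\|z_nF_n\|^2+\|z_nG_n\|^2\right),\qquad Q=\sum_n\big(\|\tilde F_n\|^2+\|\tilde G_n\|^2\big).
\end{gather*}
It follows from \eqref{bern} that
\begin{equation}\label{Q}
Q\le N(\varepsilon^2Z+H).
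\end{equation}

\smallskip
{\bf Step 2} (Dissipation). It\^o's formula for the square of the norm in the triple $W^1_2\subset L_2\subset W^{-1}_2$ (see \cite{Kr13}) gives $dY=\beta\,dt+2\mu^kdw^k_t$, where
\begin{align*}
\beta&=\sum_n\Big[-2(a_n^{ij}D_jV_n+\tilde F_n^i,D_iV_n)+2(2^nV_n,\tilde F_n^0)+\sum_k\|\sigma_n^{ik}D_iV_n+\tilde G_n^k\|^2\Big],\\
\mu^k&=\sum_n(V_n,\sigma_n^{ik}D_iV_n+\tilde G_n^k).
\end{align*}
Let $\beta_0$ and $\mu_0^k$ be the same expressions without $\tilde F_n$ and $\tilde G_n$. We use the unitary Fourier transform and the convention $0/0=0$. By Plancherel's theorem and the Cauchy--Schwarz inequality on $I\times\fR^d$,
\begin{align*}
\beta_0&=-\sum_n\int\Big(2\operatorname{Re}\langle a_n[\xi]\hat V_n,\hat V_n\rangle-\sum_k|\sigma_n^k[\xi]\hat V_n|^2\Big)d\xi,\\
|\mu_0^k|^2&=\Big(\sum_n\int\operatorname{Im}\langle\sigma_n^k[\xi]\hat V_n,\hat V_n\rangle\,d\xi\Big)^2
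\le Y\sum_n\int\frac{\big(\operatorname{Im}\langle\sigma_n^k[\xi]\hat V_n,\hat V_n\rangle\big)^2}{|\hat V_n|^2}\,d\xi .
\end{align*}
Hence \eqref{para} gives $\beta_0+(r-2)|\mu_0|^2/Y\le-\kappa Z$. Moreover, using \eqref{bern},
$$
|\beta-\beta_0|\le N\big(\sqrt{QZ}+Q\big),\qquad|\mu_0|\le N\sqrt{YZ},\qquad|\mu-\mu_0|\le\sqrt{YQ}.
$$
Together with \eqref{Q} and Young's inequality, this yields
$$
\beta+(r-2)\frac{|\mu|^2}{Y}\le-\kappa Z+N\big(\sqrt{QZ}+Q\big)\le-\Big(\frac{3\kappa}4-N\varepsilon\Big)Z+NH .
$$
We now fix $\varepsilon$ so small that \eqref{bern} holds and $N\varepsilon\le\kappa/4$. Then
\begin{equation}\label{dissip}
\beta+(r-2)\frac{|\mu|^2}{Y}\le-\frac\kappa2Z+NH,\qquad|\mu|^2\le NY(Z+H).
\end{equation}

\smallskip
{\bf Step 3} (Moments). Let $\lambda>0$ and $Y_\lambda=Y+\lambda$. By It\^o's formula,
\begin{equation}\label{ito}
dY_\lambda^{r/2}=\frac r2Y_\lambda^{r/2-1}\Big(\beta+(r-2)\frac{|\mu|^2}{Y_\lambda}\Big)dt+rY_\lambda^{r/2-1}\mu^kdw^k_t .
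\end{equation}
For $l\ge1$ let $\tau=t_0\wedge\inf\{t:Y(t)+\int_0^t(Z+H)\,ds\ge l\}$. The quantities
$$
U=\bE\sup_{t\le\tau}Y_\lambda^{r/2},\qquad U_Z=\bE\int_0^\tau Y_\lambda^{r/2-1}Z\,dt,\qquad U_H=\bE\int_0^\tau Y_\lambda^{r/2-1}H\,dt
$$
are finite. Taking expectations in \eqref{ito} and using \eqref{dissip}, we get $U_Z\le N(\lambda^{r/2}+U_H)$. By \eqref{dissip} and the Burkholder--Davis--Gundy inequality,
\begin{align*}
U&\le\lambda^{r/2}+NU_H+N\bE\Big(\int_0^\tau Y_\lambda^{r-1}(Z+H)\,dt\Big)^{1/2}\\
&\le\lambda^{r/2}+NU_H+NU^{1/2}(U_Z+U_H)^{1/2}.
\end{align*}
Thus $U\le N(\lambda^{r/2}+U_H)$. H\"older's inequality gives
$$
U_H\le U^{1-2/r}\Big(\bE\Big(\int_0^{t_0}H\,dt\Big)^{r/2}\Big)^{2/r}.
$$
We apply Young's inequality, let $l\to\infty$ and then $\lambda\downarrow0$, and obtain
$$
\bE\,Y(t_0)^{r/2}\le N\bE\Big(\int_0^{t_0}H\,dt\Big)^{r/2}.
$$

Finally, $\psi(y)\le\psi(\varepsilon y)\le\varepsilon^{-2d-2}\psi(y)$. The first of these inequalities, \eqref{repro} and \eqref{conv} give
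$$
|Dv_n(t_0,0)|^2\le N4^n\int\psi_n(y)|v_n(t_0,y)|^2dy\le N\|V_n(t_0)\|^2 .
$$
The second gives $\int_0^{t_0}H\,dt\le N\sum_n\cE_n[\psi_n*(|F_n|^2+|G_n|^2)](t_0,0)$. The assertion follows.
\end{proof}

\section{Boundedness of commutators}

In this section $\alpha$ is a bounded measurable function on $\fR^d$ with values in a separable Hilbert space, $[W]_{A_1}\le N_0$, and $h\in L_2(W)$ is real-valued. Constants depend only on $d$ and $N_0$. Let $\alpha_{n,x}$ be the mean of $\alpha$ over $B_{2^{-n}}(x)$. The error made by freezing $\alpha$ at frequency $2^n$ near $x$ is measured by
$$
\cC_n[\alpha,h](x)=\int_{\fR^d}\psi_n(x-y)\left|\Delta_n\big((\alpha-\alpha_{n,x})h\big)(y)\right|^2dy .
$$

\begin{lemma}\label{bmo lem}
We have
$$
\sum_{n\in\bZ}\int\cC_n[\alpha,h]\,W\,dx\le N\|\alpha\|_{BMO}^2\int|h|^2W\,dx .
$$
\end{lemma}

\begin{proof}
We may assume $\|\alpha\|_{BMO}=1$ and restrict $n$ to a finite set. The John--Nirenberg inequality, applied to the scalar function $|\alpha-\alpha_B|$, gives for every ball $B$
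\begin{equation}\label{JN}
\big(|\alpha-\alpha_B|^s\big)_{2^lB}^{1/s}\le N(d,s)(1+l),\qquad l=0,1,\ldots,\quad1\le s<\infty .
\end{equation}
Write
$$
\Delta_n\big((\alpha-\alpha_{n,x})h\big)=U_n+(\alpha-\alpha_{n,x})\Delta_nh,\qquad U_n=\Delta_n(\alpha h)-\alpha\Delta_nh .
$$

{\bf Step 1.} The sequence $U=(U_n)$ is a commutator of Coifman--Rochberg--Weiss type \cite{CRW}. Since $\alpha$ is vector-valued, we recall Str\"omberg's argument (see \cite{Ja}). Let $\cT h=(\Delta_nh)_n$. The kernel $\cK$ of $\cT$ satisfies
$$
|\cK_x(x)|\le N\sum_{n\in\bZ}2^{n(d+1)}(1+2^n|x|)^{-d-2}\le N|x|^{-d-1}.
$$
For a ball $B\ni x$ put $\tilde\alpha=\alpha-\alpha_B$. Then
$$
U=-\tilde\alpha\,\cT h+\cT(\tilde\alpha h1_{2B})+\cT(\tilde\alpha h1_{\fR^d\setminus2B}).
$$
Let $\tilde\cM h=(\cM|h|^{3/2})^{2/3}$. We estimate the three terms by H\"older's inequality and \eqref{JN}. The mean over $B$ of the norm of the first term is at most $N\tilde\cM(\cT h)(x)$. By (F3) with $s=5/4$ and no weight, that of the second is at most
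$$
N\big(|\tilde\alpha h|^{5/4}\big)_{2B}^{4/5}\le N\tilde\cM h(x).
$$
By the bound for $\cK_x$, the oscillation of the third term on $B$ is at most
$$
N\sum_{l\ge1}2^{-l}\big(|\tilde\alpha h|\big)_{2^lB}\le N\tilde\cM h(x).
$$
Hence $|U|^\sharp\le N\tilde\cM(\cT h)+N\tilde\cM h$. We have $U\in L_2(W)$ because $\alpha$ is bounded, and $\tilde\cM$ is bounded on $L_2(W)$ because $W\in A_{4/3}$. So \eqref{A1}, (F4) and (F3) give
$$
\sum_n\int(\psi_n*|U_n|^2)W\,dx\le N\int|U|^2W\,dx\le N\int|h|^2W\,dx .
$$

{\bf Step 2.} By \eqref{repro}, \eqref{conv} and \eqref{theta},
$$
|\Delta_nh(y)|^2\le N(\theta_n*|\Delta_nh|^2)(y)\le N\frac{(\theta_n*|\Delta_nh|^2)(x)}{\theta(2^n(x-y))}.
$$
By \eqref{JN}, $\int\theta_n(x-y)|\alpha(y)-\alpha_{n,x}|^2dy\le N\sum_{l\ge0}2^{-l}(1+l)^2\le N$. Since $\psi=\theta^2$, it follows that
$$
\int\psi_n(x-y)|\alpha(y)-\alpha_{n,x}|^2|\Delta_nh(y)|^2dy\le N(\theta_n*|\Delta_nh|^2)(x).
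$$
We integrate against $W$, sum over $n$, and apply \eqref{A1} and (F3). This completes the proof.
\end{proof}

\begin{theorem}\label{vmo thm}
Suppose that $|\alpha|\le K$ and that $(|\alpha-\alpha_B|)_B\le\delta$ for all balls of radius at most $R_0$. Then for every $J\in\bZ$,
$$
\sum_{n>J}\int\cC_n[\alpha,h]\,W\,dx\le N\left(\delta^2+K^2R_0^{-2}4^{-J}\right)\int|h|^2W\,dx .
$$
\end{theorem}

\begin{proof}
We use Sarason's decomposition \cite{Sa}. Put $R=R_0/2$, $\alpha'(x)=\alpha_{B_R(x)}$ and $\alpha''=\alpha-\alpha'$. Then $\cC_n[\alpha,h]\le2\cC_n[\alpha',h]+2\cC_n[\alpha'',h]$.

For any $x_0$ we have $|\alpha'-\alpha_{B_{2R}(x_0)}|\le2^d\delta$ on $B_R(x_0)$. So the mean oscillation of $\alpha''$ over a ball of radius at most $R$ is at most $N\delta$, and also $(|\alpha''|)_{B_R(x_0)}\le2^{d+1}\delta$. Covering a larger ball $B$ by at most $N|B|R^{-d}$ balls of radius $R$, we get $(|\alpha''|)_B\le N\delta$. Thus $\|\alpha''\|_{BMO}\le N\delta$, and Lemma \ref{bmo lem} gives the required bound for $\alpha''$.

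The function $\alpha'$ is Lipschitz with constant $L\le NK/R$. Hence
$$
|\alpha'(z)-\alpha'_{n,x}|\le L2^{-n}(1+2^n|x-y|)(1+2^n|y-z|).
$$
Since the kernel of $\Delta_0$ is a Schwartz function,
$$
\left|\Delta_n\big((\alpha'-\alpha'_{n,x})h\big)(y)\right|^2\le NL^24^{-n}(1+2^n|x-y|)^2(\theta_n*|h|^2)(y).
$$
By \eqref{theta}, $\cC_n[\alpha',h]\le NL^24^{-n}\,\theta_n*\theta_n*|h|^2$. It remains to apply \eqref{A1} twice and to sum over $n>J$.
\end{proof}

\section{Proofs of the main theorems}

From now on $\|\cdot\|$ denotes $\|\cdot\|_{\bL(T)}$. We first estimate the high frequencies of a solution.

\begin{lemma}\label{high lem}
There are positive constants $\delta,N_*,N$, depending only on the basic parameters, with the following property. Let Assumptions \ref{as para} and \ref{as vmo}\,$(\delta)$ hold, let $b,c,\nu$ vanish, and let $J\in\bZ$ satisfy $2^JR_0\ge N_*$.
\begin{enumerate}[(i)]
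\item If $u\in\bH^1(T)$ solves \eqref{div eqn} with $f^0,\ldots,f^d,g\in\bL(T)$, then
$$
\|u_x\|\le N\Big(\sum_{i=1}^d\|f^i\|+2^{-J}\|f^0\|+\|g\|+\|S_Ju_x\|\Big).
$$
\item If $\sigma_x$ is bounded and $u\in\bH^2(T)$ solves \eqref{main eqn} with $f\in\bL(T)$ and $g\in\bH^1(T)$, then
$$
\|u_{xx}\|\le N\left(\|f\|+\|g_x\|+\big\||\sigma_x||u_x|\big\|+\|S_Ju_{xx}\|\right).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Fix $x\in\fR^d$. For $n>J$ let $a_n(t)$ and $\sigma_n(t)$ be the means of $a(t,\cdot)$ and $\sigma(t,\cdot)$ over $B_{2^{-n}}(x)$. They satisfy Assumption \ref{as para}, because $\Phi$ is concave. The process $v_n=\Delta_nu$ solves \eqref{block} with $F_n^0=2^{-n}\Delta_nf^0$ and
$$
F_n^i=\Delta_nf^i+\Delta_n\big((a^{ij}-a_n^{ij})u_{x^j}\big),\qquad
G_n^k=\Delta_ng^k+\Delta_n\big((\sigma^{ik}-\sigma_n^{ik})u_{x^i}\big).
$$
The operators $\Delta_n$ and $\Delta_nD_i$ are bounded on $L_2(\theta)$. So by \eqref{embed}, $v_n$ is the sum of a Bochner integral and an It\^o integral in this space, and it has a continuous version. Furthermore $\psi_n*(|F_n|^2+|G_n|^2)(t,x)\le N\Gamma_n(t,x)$, where
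$$
\Gamma_n=\psi_n*\Big(\sum_{i=1}^d|\Delta_nf^i|^2+4^{-J}|\Delta_nf^0|^2+|\Delta_ng|^2\Big)+\sum_h\cC_n[(a,\sigma),h]
$$
and $h$ runs through the $dm$ entries of $u_x$. Theorem \ref{point thm} and monotone convergence give
$$
\Big\|\sum_{n>J}|\Delta_nu_x(t,x)|^2\Big\|_{L_{r/2}(\Omega)}\le N\Big\|\sum_{n>J}\cE_n\Gamma_n(t,x)\Big\|_{L_{r/2}(\Omega)} .
$$
Here $x$ was arbitrary. So by \eqref{LP low} and \eqref{time},
$$
\|u_x-S_Ju_x\|^2\le N\Big\|\sum_{n>J}\Gamma_n\Big\|_{\bY}.
$$
We estimate the right side by \eqref{LP up}, Theorem \ref{vmo thm} and the transfer principle, and get
$$
\|u_x-S_Ju_x\|\le N'\Big(\sum_{i=1}^d\|f^i\|+2^{-J}\|f^0\|+\|g\|\Big)+N'\left(\delta+2^{-J}R_0^{-1}\right)\|u_x\| .
$$
The constant $N'$ depends only on the basic parameters. The choice $\delta=1/(4N')$ and $N_*=4N'$ proves (i).

\smallskip
(ii) We write the equation for $v=(v_1,\ldots,v_d)=u_x\in\bH^1(T)$ as a system of size $dm$ in divergence form. For $\Lambda\ge0$ and $\eta=(\eta_1,\ldots,\eta_d)\in(\fC^m)^d$, put
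$$
(\bar a_\Lambda^{ij}\eta)_l=\delta^{il}a^{sj}\eta_s+\Lambda(\delta^{ij}\eta_l-\delta^{jl}\eta_i),\qquad(\bar\sigma^{ik}\eta)_l=\sigma^{ik}\eta_l ,
$$
where $\delta^{ij}$ is the Kronecker symbol. Since $D_iv_l=D_lv_i$, the terms with $\Lambda$ cancel in $\bar a_\Lambda^{ij}D_jv$. Differentiating \eqref{main eqn}, we therefore find
$$
dv=D_i(\bar a_\Lambda^{ij}D_jv+\bar f^i)\,dt+(\bar\sigma^{ik}D_iv+\bar g^k)\,dw^k_t,
$$
with $\bar f^i_l=\delta^{il}f$ and $\bar g^k_l=D_lg^k+(D_l\sigma^{ik})u_{x^i}$.

Let $|\xi|=|\eta|=1$. Let $\eta^\perp_l=\eta_l-\xi^l\xi^j\eta_j$ be the component of $\eta$ orthogonal to the subspace $E=\{(\xi^l\zeta)_l:\zeta\in\fC^m\}$. Then
$$
\Phi(\bar a_\Lambda,\bar\sigma;\xi,\eta)=\Phi(\bar a_0,\bar\sigma;\xi,\eta)+2\Lambda|\eta^\perp|^2 .
$$
At a unit vector $(\xi^l\zeta)_l\in E$, the function $\Phi(\bar a_0,\bar\sigma;\xi,\cdot)$ equals $\Phi(a,\sigma;\xi,\zeta)\ge\kappa$. This function is Lipschitz on the unit sphere with a constant $N(d,m,K,r)$, and $\eta$ lies within $2|\eta^\perp|$ of a unit vector of $E$. Hence
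$$
\Phi(\bar a_\Lambda,\bar\sigma;\xi,\eta)\ge\kappa-N|\eta^\perp|+2\Lambda|\eta^\perp|^2\ge\kappa/2
$$
for a suitable $\Lambda=\Lambda(d,m,\kappa,K,r)$. The mean oscillations of $\bar a_\Lambda$ and $\bar\sigma$ are at most $N(d)$ times those of $a$ and $\sigma$. After decreasing $\delta$ and increasing $N_*$, we can apply (i) to $v$. This proves (ii).
\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{main thm} and \ref{div thm}]
Let $\gamma=2$ for \eqref{main eqn} and $\gamma=1$ for \eqref{div eqn}. Let $\cD$ be the sum of the norms of the data in \eqref{main est} or \eqref{div est}, respectively. We may assume $\kappa\le2$ and $K\ge\sqrt{dm}$, so that the Laplacian also satisfies Assumption \ref{as para}. Take $\delta$ from Lemma \ref{high lem}.

\smallskip
{\bf Step 1} (A priori estimate). Let $u\in\bH^\gamma(T)$ be a solution and let $t\le T$. Include the terms with $b,c,\nu$ in the data and apply Lemma \ref{high lem} on $(0,t)$. For $J\ge0$ with $2^JR_0\ge N_*$ we obtain
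$$
\|u\|_{\bH^\gamma(t)}\le N\left(\cD+\|u\|_{\bH^{\gamma-1}(t)}+2^{-J}\|u\|_{\bH^\gamma(t)}+\|S_Ju\|_{\bH^\gamma(t)}\right),
$$
with $N$ independent of $J$ and $t$. By \eqref{high}, and by \eqref{convL} with $S_J=S_{J+1}S_J$,
$$
\|u\|_{\bH^{\gamma-1}(t)}\le\|S_Ju\|_{\bH^\gamma(t)}+N2^{-J}\|u\|_{\bH^\gamma(t)},\qquad
\|S_Ju\|_{\bH^\gamma(t)}\le N2^{\gamma J}\|S_Ju\|_{\bL(t)} .
$$
Fixing $J$ large, we get
\begin{equation}\label{almost}
\|u\|_{\bH^\gamma(t)}\le N\left(\cD+\|S_Ju\|_{\bL(t)}\right),\qquad t\le T .
\end{equation}

Now apply $S_J$ to the equation. This gives $S_Ju(t,x)=\int_0^tF(s,x)\,ds+\int_0^tG^k(s,x)\,dw^k_s$, where by \eqref{convL}
$$
\|F\|_{\bL(t)}+\|G\|_{\bL(t)}\le N\left(\cD+\|u\|_{\bH^\gamma(t)}\right).
$$
We use the Burkholder--Davis--Gundy inequality, Minkowski's inequality in $L_{r/2}(\Omega)$ and in $L_{p/2}(\rho_2)$, \eqref{embed} and \eqref{almost}. They yield
$$
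\|S_Ju(t)\|_X^2\le N\int_0^t\left(\|F(s)\|_X^2+\|G(s)\|_X^2\right)ds\le N\left(\cD+\|S_Ju\|_{\bL(t)}\right)^2 .
$$
So $y(t)=\|S_Ju(t)\|_X^q$ is bounded and satisfies $y(t)\le N\cD^q+N\int_0^ty\rho_1\,ds$. Since $\rho_1\in L_1(0,T)$, Gronwall's lemma gives $y\le N\cD^q$. By \eqref{almost}, $\|u\|_{\bH^\gamma(T)}\le N\cD$. This proves \eqref{main est}, \eqref{div est} and uniqueness.

\smallskip
{\bf Step 2} (The heat equation). Suppose that $a^{ij}=\delta^{ij}\mathrm{Id}$ and that the other coefficients vanish. Put $G=S_Jg$. Put $F=S_Jf$ if $\gamma=2$, and $F=S_J(D_if^i+f^0)$ if $\gamma=1$. All derivatives of $F$ and $G$ belong to $\bL(T)$. The heat semigroup is strongly continuous on $L_2(\theta)$ and commutes with derivatives. Hence
$$
u_J(t)=\int_0^te^{(t-s)\Delta}F(s)\,ds+\int_0^te^{(t-s)\Delta}G^k(s)\,dw^k_s
$$
has a predictable version, which satisfies the equation with data $F,G$ in the sense of distributions (see \cite[Chapters 5 and 6]{DZ}). Since $|e^{t\Delta}h|\le N\cM h$, the operators $e^{t\Delta}$ are uniformly bounded for the norm of $X$, as in \eqref{convL}. The inequalities used in Step 1 then give
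$$
\|D^lu_J(t)\|_X^2\le N\int_0^T\left(\|D^lF(s)\|_X^2+\|D^lG(s)\|_X^2\right)ds<\infty,\qquad l\le2 .
$$
Thus $u_J\in\bH^2(T)$. As $J\to\infty$, the smoothed data converge to the original data in their spaces. By Step 1, $u_J$ is a Cauchy sequence in $\bH^\gamma(T)$, and its limit is a solution.

\smallskip
{\bf Step 3} (General case). For $\tau\in[0,1]$ consider the coefficients
$$
\left(\tau a^{ij}+(1-\tau)\delta^{ij}\mathrm{Id},\ \tau b^i,\ \tau c,\ \tau\sigma^{ik},\ \tau\nu^k\right).
$$
Since $\Phi$ is concave, they satisfy our assumptions with the same constants. So Step 1 holds uniformly in $\tau$. Suppose that the equation with parameter $\tau_0$ is solvable for all data. Given $v\in\bH^\gamma(T)$, apply to $v$ the difference between the operators with parameters $\tau$ and $\tau_0$, add the result to the data, and solve the equation with parameter $\tau_0$. By Step 1, this defines a map of $\bH^\gamma(T)$ into itself with Lipschitz constant at most $N|\tau-\tau_0|$. If $N|\tau-\tau_0|\le1/2$, the map has a fixed point, and this solves the equation with parameter $\tau$. Starting from Step 2, we reach $\tau=1$ in finitely many steps.

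\smallskip
{\bf Step 4} (Proof of \eqref{main est 2}). If $a$ and $\sigma$ do not depend on $x$, then $R_0$ is arbitrary, and Lemma \ref{high lem}(ii) holds for every $J\in\bZ$. By \eqref{convL}, $\|S_Ju_{xx}\|\le N4^J\|u\|$. Letting $J\to-\infty$ gives \eqref{main est 2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp thm}]
(i) The summation convention is not used in this part. For deterministic $g$, the variable $u_{xx}(t,x)$ is Gaussian. A nondegenerate Gaussian variable is unbounded, so $r<\infty$.

\smallskip
{\bf Step 1} (Reduction to a diagonal model). We test the estimate on modulated bumps; compare the treatment of the Laplacian in \cite{LNVW}. For a finite array of functions $F_{il}(t)$, let $\|F_{il}\|_{\bS}$ be obtained by taking the $\ell_{r/2}$-norm in $l$, then the $\ell_{p/2}$-norm in $i$, and then the $L_{q/2}(0,\infty)$-norm in $t$. Put $\cA_jH(t)=2^{-j}\int_{t-2^j}^tH(s)\,ds$. We claim that
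\begin{equation}\label{model}
\Big\|\sum_j\cA_jH_{ijl}\Big\|_{\bS}\le N\Big\|\sum_jH_{ijl}\Big\|_{\bS}
\end{equation}
for every finite family $(H_{ijl})_{i,j,l\ge1}$ of nonnegative step functions with compact support in $[0,\infty)$.

Choose real $\phi^{(i)}\in C_c^\infty(\fR^d)$ with disjoint supports and $\|\phi^{(i)}\|_{L_p}=1$. Using $w^1_{T/2}$, choose disjoint events $\Omega_l\in\rF_{T/2}$ of positive probability. For large $\lambda$ put $\lambda_j=2^{-(j+1)/2}\lambda$, and define an elementary $g$, supported in $[T/2,T)$ in time, by
$$
(g^{2j-1}+\ii g^{2j})\Big(\frac T2+\frac t{\lambda^2},x\Big)
=\lambda^{2/q}\sum_{i,l}\frac{1_{\Omega_l}}{P(\Omega_l)^{1/r}}\,H_{ijl}(t)^{1/2}\,\frac{e^{\ii\lambda_jx^1}}{\lambda_j}\,\phi^{(i)}(x).
$$
For real $\phi$ we have $|D(\lambda_j^{-1}e^{\ii\lambda_jx^1}\phi)|^2=\phi^2+\lambda_j^{-2}|\phi_x|^2$. Hence, as $\lambda\to\infty$,
$$
\|g\|\to0,\qquad\|g_x\|^2\to\Big\|\sum_jH_{ijl}\Big\|_{\bS}.
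$$
Given $\rF_{T/2}$, the variable $u_{x^1x^1}(T/2+t/\lambda^2,x)$ is centered Gaussian. On $\Omega_l$ its variance is $\lambda^{4/q}P(\Omega_l)^{-2/r}\Sigma^\lambda_l(t,x)$, where
$$
\Sigma^\lambda_l(t,x)=\sum_j2^{-j-1}\int_0^t\Big|\sum_iH_{ijl}(s)^{1/2}\lambda_j^{-2}D_1^2e^{(t-s)\lambda^{-2}\Delta}\big(e^{\ii\lambda_jx^1}\phi^{(i)}\big)(x)\Big|^2ds .
$$
By Fourier inversion and dominated convergence, for $s\ge0$ and $\phi\in C_c^\infty$,
$$
e^{-\ii\lambda_jx^1}\lambda_j^{-2}D_1^2e^{s\lambda^{-2}\Delta}\big(e^{\ii\lambda_jx^1}\phi\big)(x)\to-e^{-2^{-j-1}s}\phi(x)
$$
boundedly as $\lambda\to\infty$. Therefore
$$
\lim_{\lambda\to\infty}\Sigma^\lambda_l(t,x)\ge\frac1{2e}\sum_i\phi^{(i)}(x)^2\sum_j\cA_jH_{ijl}(t).
$$
By Fatou's lemma, $\liminf_\lambda\|u_{xx}\|^2$ is at least a positive constant, depending only on $r$, times the left side of \eqref{model}. This proves the claim.

\smallskip
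{\bf Step 2} (Test families). Let $e_i=1_{(i-1,i]}$, so that $\cA_je_i=2^{-j}$ on $[i,i-1+2^j]$. In each example the unspecified $H_{ijl}$ are zero, and we let $n\to\infty$. Examples (c) and (d) are versions of those in \cite{NVW12} and \cite{NVW15,LNVW}.

(a) Take $H_{1,n,1}=e_1$. Then \eqref{model} gives $2^{-n}(2^n-1)^{2/q}\le N$. Hence $q\ge2$.

(b) Take $H_{i,n+1,1}=e_i$ for $i\le2^n$. All the averages equal $2^{-n-1}$ on $[2^n,2^{n+1}]$. Thus $2^{-n-1}2^{2n/p}2^{2n/q}\le N2^{2n/q}$, and $p\ge2$. Exchanging the roles of $i$ and $l$ gives $r\ge2$.

(c) Let $q=2$, and take $H_{j,j,1}=e_1$ for $j\le n$. Since $\cA_je_1=2^{-j}$ on $(2^{j-1},2^j]$, we get $n/2\le Nn^{2/p}$. Hence $p=2$.

(d) Let $p=2$, and take $H_{i,j,j}=e_i$ for $i\le2^{n+1}$ and $j\le n$. Fix $t\in(2^n,2^{n+1})$. For each $j\le n$ there are $2^{j-1}$ indices $i$ with $2^{j-1}<t-i+1\le2^j$, and $\cA_je_i(t)=2^{-j}$ for each of them. These sets of indices are disjoint, so $\sum_i\max_j\cA_je_i(t)\ge n/2$. Thus $(n/2)2^{2n/q}\le Nn^{2/r}2^{2(n+1)/q}$, and $r=2$.

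(e) Take $H_{i,j,1}=1_{(i-2^{j-1},\,i-2^{j-2}]}$ for $2\le j\le n$ and for $i$ in a set of integers not less than $2^n$. Then $\sum_jH_{i,j,1}\le1_{(0,i]}$, while $\sum_j\cA_jH_{i,j,1}=(n-1)/4$ on $(i,i+1]$. The single index $i=2^n$ excludes $q=\infty$. If $p=\infty$, the indices $2^n\le i<2^{n+1}$ give $(n-1)2^{2n/q}\le N2^{2(n+1)/q}$, which is impossible.

Together, (a)--(e) show that $(q,p,r)$ is admissible.

\smallskip
(ii) The system is due to Kim and Lee \cite{KL}, and we use a rescaling of the explicit solution given in \cite{DLZ}. Here $\sigma^{11}$ is $\mu$ times the rotation by $\pi/2$. So $|\sigma^{11}\eta|=|\mu|$ and $|\operatorname{Im}\langle\sigma^{11}\eta,\eta\rangle|\le|\mu|$ for unit $\eta\in\fC^2$, with equality at eigenvectors. This gives the value of $\min\Phi$. Put
$$
s(t)=\big((r-1)\mu^2-2\big)\frac T2+(2+\mu^2)t,\qquad
v(t,x)=s(t)^{-1/2}\exp\Big(-\frac{(x+\ii\mu w^1_t)^2}{2s(t)}\Big).
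$$
By It\^o's formula, $dv=v_{xx}dt+\ii\mu v_xdw^1_t$. Also
$$
|v(t,x)|=s(t)^{-1/2}\exp\Big(\frac{\mu^2|w^1_t|^2-x^2}{2s(t)}\Big).
$$
Thus $\bE|v(t,x)|^r$ is finite exactly when $r\mu^2t<s(t)$, that is, when $t<T/2$. Take a smooth function $\zeta(t)$ with $\zeta(0)=0$ and $\zeta=1$ on $[T/4,T]$. Then $f=\zeta'v\in\bL(T)$, and $\zeta v$ satisfies \eqref{KL eqn}.

Let $\tilde\bH^2(T)$ be the space $\bH^2(T)$ for the admissible triple $(q,p,2)$. Since $\mu^2<2$, we have $\sup_{t\le T}2\mu^2t/s(t)<1$, so $\zeta v\in\tilde\bH^2(T)$. For the same reason \eqref{para} holds with $r=2$, so Theorem \ref{main thm} gives uniqueness in $\tilde\bH^2(T)$. A solution in $\bH^2(T)\subset\tilde\bH^2(T)$ would therefore equal $\zeta v$. This is impossible, because $\zeta v$ has infinite $r$-th moment for $t\ge T/2$.
\end{proof}

\end{document}
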